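# Krylov operator complexity in holographic CFTs: the proper momentum dictionary at every radial position

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Krylov complexity $K(t)$ of a free scalar inserted at proper distance $\rho_0$ from the horizon of Rindler-AdS$_{d+1}$, which is dual to a smeared CFT$_d$ operator. Its growth rate was known to match the proper momentum $P_\rho$ of an infalling particle at the boundary and at the horizon. In between, only an approximate numerical match had been found. We prove that the match becomes exact at every radius as the Euclidean regulator $\epsilon$ is removed:
$$\dot K=-\frac{2\tanh\rho_0}{\epsilon}\,P_\rho ,$$
where the particle carries the mean energy of the excitation. At any fixed radius the relative error vanishes uniformly over all times. The integrated relation holds uniformly over the whole exterior for $t\gg\epsilon$, with a coefficient that runs explicitly from its horizon value to its boundary value. The results cover every $d\ge2$ and every scaling dimension above the unitarity bound. We also prove that the Krylov inner product is positive definite at every radius.

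## 1 Introduction

A proposed dual of quantum complexity can be tested only when both sides can be computed. One of the few such tests concerns the idea that complexity grows at a rate set by the momentum of an infalling object [1]. Caputa, Chen, McDonald, Simón and Strittmatter [2] made this precise for Krylov complexity [3]. For a local primary of a two-dimensional CFT, displaced by a small Euclidean time, the growth rate is proportional to the proper radial momentum of a particle in AdS$_3$. Li and Tian [4] traced this equality to $SL(2,\mathbb R)$ symmetry, and later examined its dependence on coherent initial states [5].

Aguilar-Gutierrez, Camargo, Jahnke, Kim and Nishida [6] extended the question to a bulk field in Rindler-AdS$_{d+1}$, whose boundary dual is a smeared operator [7]. They obtained an exact match when the field approaches the boundary or the horizon, where its autocorrelation function is conformal. At intermediate radii their numerics, performed for the two-sided correlator, gave only approximate agreement. They attributed this to the loss of conformal invariance. They left open the coefficient of the relation at finite radius and the positivity of the inner product there.

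The closest later result that we know without conformal symmetry is due to Dymarsky [8]. For two-sided boundary correlators governed by a two-dimensional wave equation with a horizon, he derived the prefactor of the late-time exponential growth. In the geodesic approximation he also related this growth to a particle momentum. Away from exact AdS$_2$, the agreement with the proper momentum found there is restricted to late times.

Here we work at small regulator, the regime in which the dictionary of [2, 6] is formulated. We show that in this regime the match needs neither a conformal correlator, nor late times, nor a heavy field.

**Summary of findings.** Let $G(\sigma)$ be the bulk propagator as a function of the chordal distance, and define the running dimension
$$\Delta_{\rm eff}=-\frac{\sigma G'(\sigma)}{G(\sigma)}\bigg|_{\sigma=\sinh^2\!\rho_0\,\sin^2(\epsilon/2)} .$$
It tends to $(d-1)/2$ at the horizon and to $\Delta$ at the boundary.

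- As $\epsilon\to0$ with $t/\epsilon\to\infty$, the complexity is asymptotic to $2\Delta_{\rm eff}\sinh^2(t/2)/\sin^2(\epsilon/2)$, uniformly in $\rho_0\in(0,\infty)$. This is the time integral of the momentum dictionary (Theorem 1).
- For $\rho_0$ in any bounded range, the dictionary holds for the instantaneous rate, uniformly in $t>0$. The relative error is $O(\epsilon^{1/2})$ for $d\geq3$ and $o(1)$ for $d=2$ (Theorem 2).
- The spectral density is strictly positive at every radius, with uniform two-sided bounds (Proposition 1).

These statements do not follow from a short-distance expansion of the correlator. At finite radius the correlator has a light-cone echo from the boundary, and it decays as $e^{-\Delta t}$. It therefore differs from the horizon correlator by large factors at times covered by the theorems.

**Outline.** Section 2 sets up the spectral problem. Section 3 derives the dictionary, and Section 4 discusses its scope. The appendices contain the remaining estimates.

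## 2 Krylov complexity of a bulk field

### 2.1 Bulk set-up

We set the AdS radius to one, so that the temperature is $1/2\pi$ and
$$ds^2=d\rho^2-\sinh^2\!\rho\,dt^2+\cosh^2\!\rho\,d\mathbb H_{d-1}^2 .$$
Throughout, $d\ge2$, $\Delta>(d-2)/2$, and
$$r=\cosh\rho_0,\qquad s=\sinh\rho_0,\qquad \eta=\tfrac{d-1}{2},\qquad \nu=\Delta-\tfrac d2,\qquad \langle x\rangle=\sqrt{1+x^2}.$$
The symbols $\lesssim$ and $\asymp$ denote one- and two-sided bounds. Their constants depend on $d$, $\Delta$ and fixed auxiliary data, and never on $t$ or $\epsilon$.

With $\xi=(1+2\sigma)^{-1}$, the scalar propagator is
$$G(\sigma)\propto\xi^\Delta\,{}_2F_1\!\left(\tfrac\Delta2,\tfrac{\Delta+1}2;\nu+1;\xi^2\right)\propto\sigma^{-\Delta}\,{}_2F_1\!\left(\Delta,\nu+\tfrac12;2\nu+1;-\tfrac1\sigma\right).\tag{2.1}$$
At $\nu=-1/2$ the second form is understood as a limit. We normalize $G$ so that $G\sim\sigma^{-\eta}$ as $\sigma\to0$. The autocorrelation function of [6] is
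$$C(t)=\frac{G\big(s^2\sin^2\frac{\epsilon+it}2\big)}{G(\sigma_0)},\qquad \sigma_0=s^2\sin^2\tfrac\epsilon2,\qquad 0<\epsilon<2\pi .\tag{2.2}$$
The two-sided correlator corresponds to $\epsilon=\pi$.

### 2.2 The spectral density at finite radius

For $a>0$ and $c=\cot(\epsilon/2)$, define the Meixner–Pollaczek probability measure
$$d\mu^a_c=\frac{(2\sin\frac\epsilon2)^{2a}}{2\pi\Gamma(2a)}\,|\Gamma(a+i\omega)|^2e^{(\pi-\epsilon)\omega}\,d\omega .\tag{2.3}$$
Its Fourier transform is the conformal correlator $C_a(t)=[\sin\frac\epsilon2/\sin\frac{\epsilon+it}2]^{2a}$, and its mean is $ac$. Stirling's formula gives, for all real $c$,
$$\frac{d\mu_c^a}{d\omega}\lesssim\langle c\rangle^{-2a}\langle\omega\rangle^{2a-1}e^{-|\omega|/\langle c\rangle},\qquad \int\langle\omega\rangle^m d\mu^a_c\lesssim\langle c\rangle^m\quad(m>-2a).\tag{2.4}$$

**Proposition 1.** *We have $C(t)=\int e^{-i\omega t}d\mu$, where*
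$$d\mu=Z^{-1}h_r(\omega)\,d\mu^\eta_c,\qquad Z=\sigma_0^\eta G(\sigma_0),$$
*and $h_r$ is even, continuous and independent of $\epsilon$. Uniformly in $r>1$:*

*(i) $h_r(\omega)\asymp\min(1,\langle\omega\rangle/r)^{2\Delta-2\eta}$.*

*(ii) $|h_r(\omega)-1|\lesssim(r/|\omega|)^{\min(\eta,1)}$ for $|\omega|\ge r$.*

*(iii) Equivalently, $d\mu=H_s(\omega)\,d\mu_c^\Delta\big/{}_2F_1(\Delta,\nu+\frac12;2\nu+1;-1/\sigma_0)$, where*
$$H_s(\omega)={}_3F_2\big(\nu+\tfrac12,\Delta+i\omega,\Delta-i\omega;\,2\nu+1,\Delta+\tfrac12;\,-s^{-2}\big).$$
*As $s\to\infty$, $H_s(sz)$ converges locally uniformly in $z\in\mathbb R$ to a strictly positive continuous function $\mathcal H(z)$.*

The proof is in Appendix A. By (i), the Krylov inner product is positive definite and the Lanczos algorithm never terminates.

### 2.3 Complexity as polynomial approximation

Write $e_t(\omega)=e^{-i\omega t}$, and let $V_n$ be the space of polynomials of degree less than $n$. The Krylov basis consists of the orthonormal polynomials of $\mu$ [9]. They are complete because $\mu$ has exponential tails. The probability of lying at a site $\geq n$ is the squared distance from $e_t$ to $V_n$, so
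$$K(t)=\sum_{n\ge1}\mathcal E_n(t),\qquad \mathcal E_n(t)=\min_{p\in V_n}\int|e_t-p|^2d\mu .\tag{2.5}$$
This representation appears in [10, 11], and [10] uses it to compare measures with a bounded density ratio. It lets us avoid the Lanczos coefficients of $\mu$ entirely.

### 2.4 Conformal reference chains

We recall the $SL(2,\mathbb R)$ solution for $\mu_c^a$ [2, 12]. Let $p_n$ be its orthonormal polynomials, and define $N$ by $Np_n=np_n$. The Lanczos coefficients are
$$a_n=c(n+a),\qquad b_n=\frac{\sqrt{n(n+2a-1)}}{2\sin(\epsilon/2)} .$$
For $\epsilon/2-\pi<\operatorname{Im}u<\epsilon/2$,
$$e_u=C_a(u)\sum_n\sqrt{\frac{(2a)_n}{n!}}\;q^np_n,\qquad q=-\frac{\sinh\frac u2}{\sinh\frac{u-i\epsilon}2}.\tag{2.6}$$
For real $t$, the complexity is $K_a=a\kappa$ with $\kappa=2\sinh^2\frac t2/\sin^2\frac\epsilon2$.

We need two consequences of (2.6). First, differentiating in $u$ gives
$$Ne_u=\frac{2\sinh\frac u2}{\sin\frac\epsilon2}\Big[\omega\sinh\tfrac{u-i\epsilon}2+ia\cosh\tfrac{u-i\epsilon}2\Big]e_u .\tag{2.7}$$

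Second, $u\mapsto q$ maps the strip bijectively onto the unit disc, and $e^{i\theta N}$ rotates $q$. Hence $e^{i\theta N}e_u$ is a multiple of some $e_{u'}$, and its energy distribution is again of the form (2.3). Its parameter is fixed by the mean energy, which is
$$a\,\frac{c(1+|q|^2)+2\operatorname{Re}q/\sin\frac\epsilon2}{1-|q|^2}$$
in the state labelled by $q$. Put $\psi=e_u/\|e_u\|$, $\epsilon'=\epsilon-2\operatorname{Im}u$ and $c'=\cot(\epsilon'/2)$. Then
$$|e^{i\theta N}\psi|^2d\mu_c^a=d\mu^a_{c_\theta},\qquad c_\theta=c'+\alpha(1-\cos\theta)+\beta\sin\theta,\tag{2.8}$$
where
$$\alpha=\frac{-2\operatorname{Re}q}{(1-|q|^2)\sin\frac\epsilon2},\qquad \beta=\frac{\sinh\operatorname{Re}u}{\sin\frac\epsilon2\sin\frac{\epsilon'}2},\qquad \frac1{1-|q|^2}=\frac{|\sinh\frac{u-i\epsilon}2|^2}{\sin\frac\epsilon2\sin\frac{\epsilon'}2}.$$
For real $u$ these give $\alpha=c\kappa$ and $\beta^2=\kappa(\kappa+2+2c^2)$.

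### 2.5 Krylov position and energy at small regulator

Introduce the scaled variables
$$x=\epsilon\omega,\qquad \Lambda=\frac{4\sinh^2(t/2)}{\epsilon^2}.$$
Let $\epsilon\to0$ and $t/\epsilon\to\infty$. In the state $e_t$, both $x$ and $N/\Lambda$ converge in law, with all moments, to the density $\gamma_a(x)=x^{2a-1}e^{-x}/\Gamma(2a)$ on $x>0$. This follows from (2.3) and from the negative binomial distribution in (2.6). In fact the two variables become equal on this state.

**Lemma 1.** *Let $\varphi$ be a constant plus a smooth function of compact support, and let $M\ge0$. In this limit,*
$$\big\|\langle x\rangle^M\big(\varphi(N/\Lambda)-\varphi(x)\big)e_t\big\|_{L^2(\mu_c^a)}\to0 .$$
*Moreover, $\|\langle x\rangle^M\varphi(N/\lambda\Lambda)e_t\|$ is bounded uniformly in $\lambda\ge1$.*

*Proof.* For real $b$ we have $e^{ibx}e_t=e_{t-b\epsilon}$. Since $\epsilon\coth(t/2)\to0$, equation (2.7) gives $\|(N/\Lambda-x)e_{t-b\epsilon}\|\to0$, uniformly for bounded $b$. Duhamel's formula then gives $\|(e^{ibN/\Lambda}-e^{ibx})e_t\|\to0$. Fourier superposition proves the first claim for $M=0$.

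At $\theta=b/\Lambda$, equation (2.8) gives $\epsilon|c_\theta|\lesssim\langle b\rangle^2$. By (2.4),
$$\|\langle x\rangle^Me^{ibN/\Lambda}e_t\|\lesssim\langle b\rangle^{2M}.$$
The Fourier transform of the compactly supported part of $\varphi$ decays rapidly, so the second claim follows. The first claim for general $M$ then follows from $\|\langle x\rangle^Mf\|^2\le\|\langle x\rangle^{2M}f\|\,\|f\|$. ∎

An analogous locking of Krylov position to energy is known for the ballistic late-time motion produced by bounded spectra [10, 13].

## 3 The momentum–complexity dictionary at finite radius

### 3.1 The infalling particle and its energy

A particle of mass $m_p$ has Lagrangian $-m_p\sqrt{\sinh^2\rho-\dot\rho^2}$. If it is released from rest at $\rho_0$, it follows $\coth\rho=\coth\rho_0\cosh t$. Its energy and proper momentum are
$$E=m_p\sinh\rho_0,\qquad P_\rho=-E\coth\rho_0\,\sinh t .$$
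As in [2, 6], we fix $m_p$ by equating $E$ with the mean energy of the excitation. At finite radius this is
$$E=\int\omega\,d\mu=-\partial_\epsilon\log G(\sigma_0)=\Delta_{\rm eff}\cot\tfrac\epsilon2 .$$
The first series in (2.1) has positive coefficients, so $\Delta_{\rm eff}>0$. Its limits at $\sigma_0=0$ and $\sigma_0=\infty$ are $\eta$ and $\Delta$. Hence it is bounded above and away from zero.

The function to be compared with $K$ is
$$K_*(t)=2\Delta_{\rm eff}\frac{\sinh^2(t/2)}{\sin^2(\epsilon/2)},\qquad \dot K_*=-\frac{2\tanh\rho_0}{\sin\epsilon}\,P_\rho .\tag{3.1}$$
For $\rho_0\to\infty$ and small $\epsilon$, the coefficient of $P_\rho$ is $-2/\epsilon$. For $\rho_0\to0$ it is $-2(d-1)/(\epsilon^2m_p)$. These are the two separate relations obtained in [6].

### 3.2 From the horizon to the boundary

**Theorem 1.** *For every $\delta>0$ there are $\epsilon_0>0$ and $A<\infty$, depending only on $d,\Delta,\delta$, such that*
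$$\left|\frac{K(t)}{K_*(t)}-1\right|\le\delta\qquad\text{for all }\epsilon\le\epsilon_0,\quad r>1,\quad t\ge A\epsilon .$$

*Proof.* It suffices to show $K/K_*\to1$ along every sequence with $\epsilon\to0$, $t/\epsilon\to\infty$ and $\epsilon r\to\ell\in[0,\infty]$.

*Comparison measures.* Let $a_-=\min(\Delta,\eta)$, $a_+=\max(\Delta,\eta)$, $M=2(a_+-a_-)$ and $y=\epsilon\langle\omega\rangle$. We have $Z\asymp(1+\epsilon r)^{2\eta-2\Delta}$, so Proposition 1(i) gives
$$\frac{d\mu}{d\mu_c^\eta}\asymp\Big[(1+\epsilon r)\min\big(1,\tfrac y{\epsilon r}\big)\Big]^{2\Delta-2\eta},\qquad\text{while}\qquad \frac{d\mu_c^\Delta}{d\mu_c^\eta}\asymp y^{2\Delta-2\eta}.$$
Up to constants, the bracket lies between $\min(1,y)$ and $\max(1,y)$. So the density of $\mu$ lies, up to constants, between the smaller and the larger of the densities of $\mu_c^{a_\pm}$. Therefore
$$\frac{d\mu}{d\mu_c^{a_-}}\lesssim\langle x\rangle^M,\qquad \frac{d\mu_c^{a_+}}{d\mu}\lesssim\langle x\rangle^M .\tag{3.2}$$

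By Proposition 1(ii) and (iii), the density of $x$ under $\mu$ converges pointwise on $x>0$ to a positive continuous function $\varrho$. It equals $\gamma_\eta$ if $\ell=0$, and it is proportional to $\mathcal H(x/\ell)\gamma_\Delta(x)$ otherwise. By (3.2), no mass is lost and the moments converge. Hence
$$K_*/\Lambda\to\bar x:=\int_0^\infty x\varrho(x)\,dx>0 .$$
Now fix $\lambda>0$ and put $n=\lceil\lambda\Lambda\rceil$.

*Upper bound.* Work in the reference chain $a_-$. Choose $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[0,1-\delta']$. The function $\chi(N/\lambda\Lambda)e_t$ belongs to $V_n$. Using it in (2.5), together with (3.2) and Lemma 1, gives
$$\limsup\mathcal E_n\le\int_0^\infty\big(1-\chi(x/\lambda)\big)^2\varrho\,dx\le\int_{(1-\delta')\lambda}^\infty\varrho\,dx .$$
The same test function controls large $\lambda$. Put $f=(1-\chi(N/\lambda\Lambda))e_t$. For $\lambda\ge1$,
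$$\mathcal E_n\lesssim\|\langle x\rangle^Mf\|\,\|f\|\lesssim\lambda^{-2},\tag{3.3}$$
by Lemma 1 and the bounded fourth moment of $N/\Lambda$.

*Lower bound.* Work in the reference chain $a_+$. For real nonzero $\varphi\in C_c^\infty(\lambda,\infty)$, the function $g=\varphi(N/\Lambda)e_t$ is orthogonal to $V_n$ in $L^2(\mu_c^{a_+})$. Thus $\langle g,e_t\rangle=\langle g,e_t-p\rangle$ for every $p\in V_n$, and the Cauchy–Schwarz inequality gives
$$|\langle g,e_t\rangle|^2\le\mathcal E_n\int|g|^2\,\frac{d\mu_c^{a_+}}{d\mu}\,d\mu_c^{a_+}.$$
Lemma 1 and (3.2) allow us to take the limit:
$$\liminf\mathcal E_n\ge\frac{\big(\int\varphi\gamma_{a_+}dx\big)^2}{\int\varphi^2\gamma_{a_+}^2\varrho^{-1}dx}.$$
The supremum of the right side over $\varphi$ is $\int_\lambda^\infty\varrho\,dx$.

*Summation.* Letting $\delta'\to0$, we obtain $\mathcal E_{\lceil\lambda\Lambda\rceil}\to\int_\lambda^\infty\varrho\,dx$. By (3.3) and $\mathcal E_n\le1$, dominated convergence applies:
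$$\frac K\Lambda=\int_0^\infty\mathcal E_{\lceil\lambda\Lambda\rceil}\,d\lambda\to\int_0^\infty d\lambda\int_\lambda^\infty\varrho\,dx=\bar x .\qquad∎$$

The proof also determines the whole limiting distribution of the Krylov position. It is the energy distribution, rescaled by $n=\epsilon\Lambda\omega$.

The condition $t\gg\epsilon$ cannot be dropped from a statement uniform in $r$. At early times $K\simeq(-\partial_\epsilon E)\,t^2$, so
$$\lim_{t\to0}\frac K{K_*}=1-2\cos^2\tfrac\epsilon2\;\frac{d\log\Delta_{\rm eff}}{d\log\sigma_0}.$$
If $\Delta\ne\eta$, this differs from one somewhere in the crossover region $\epsilon r\asymp1$.

### 3.3 The instantaneous rate

Convergence of $K$ does not imply convergence of $\dot K$, because the state can vary on the time scale $\epsilon$. A separate argument gives the rate itself, and it also covers early times.

**Theorem 2.** *Fix $r_1<\infty$. As $\epsilon\to0$, uniformly in $1<r\le r_1$ and in $t>0$,*
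$$\dot K(t)=-\frac{2\tanh\rho_0}{\epsilon}\,P_\rho(t)\times\begin{cases}1+O(\epsilon^{1/2}),&d\ge3,\\[2pt] 1+o(1),&d=2.\end{cases}$$

In this subsection and in Appendices B and C, constants may depend on $r_1$, and all inner products refer to $L^2(\mu_c^\eta)$. Write $h=h_r=1+k$. We use only the following consequences of Proposition 1:
$$h\asymp1,\qquad |k(\omega)|\lesssim\langle\omega\rangle^{-\min(\eta,1)} .\tag{3.4}$$

Let $\Pi_n$ be the orthogonal projection onto $V_n$, and put $Q_n=1-\Pi_n$ and $g_n(u)=Q_ne_u$. For bounded $f$ and for $v\in L^2$, define
$$L_f(u)=\sum_{n\ge1}\langle g_n(u),fg_n(u)\rangle,\qquad B_n(v)=\max_{y\in V_n}\big(2\operatorname{Re}\langle y,v\rangle-\langle y,hy\rangle\big).$$
The maximum is attained at $y=(\Pi_nh\Pi_n)^{-1}\Pi_nv$. Hence $B_n$ is a nonnegative quadratic form with $B_n(v)\lesssim\|v\|^2$.

Substituting $e_t-p=g_n-y$ in (2.5) gives the exact decomposition
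$$ZK=K_\eta+L_k-B,\qquad B=\sum_{n\ge1}B_n(kg_n).\tag{3.5}$$
Since $\sum_n\|Q_nf\|^2=\langle f,Nf\rangle$, the sequence $(g_n(u))_n$ is a holomorphic function of $u$ with values in $\bigoplus_nL^2$. We may therefore differentiate (3.5) term by term and use Cauchy estimates.

Appendix B proves two bounds.

**Lemma 2.** *Suppose $|k|\lesssim\langle\omega\rangle^{-p}$. Uniformly in $t>0$, the ratio $\dot L_k/\dot K_\eta$ is $O(\epsilon^{1/2})$ if $p=3/4$, and $O(\epsilon^{1/2}\log\epsilon^{-1})$ if $p=1/2$.*

**Lemma 3.** *Let $0\le f\lesssim\langle\omega\rangle^{-3/4}$ and $R=\sinh(t+\epsilon)/\epsilon$. For $t\ge0$ and $|u-t|\le\epsilon/4$,*
$$L_f(u)\lesssim R\Big[\tanh\tfrac{t+\epsilon}2\int|\omega|f\,d\mu_{c'}^\eta+\epsilon^{1/2}\Big].$$

*Proof of Theorem 2.* Apply Lemma 3 to $f=k^2$. By (2.4) and (3.4), $L_{k^2}(u)\lesssim R\,\vartheta$, where
$$\vartheta=\epsilon^{1/2}\quad(d\ge3),\qquad \vartheta=\tanh\tfrac{t+\epsilon}2+\epsilon^{1/2}\quad(d=2).$$
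Cauchy's estimate on the disc $|u-t|\le\epsilon/4$ gives $\sum_n\|k\dot g_n\|^2\lesssim R\vartheta/\epsilon^2$. For $t\le\epsilon$, integrating from $g_n(0)=0$ also gives $\sum_n\|kg_n\|^2\lesssim(t/\epsilon)^2R\vartheta$. Therefore
$$|\dot B|\lesssim\Big(\sum_n\|kg_n\|^2\Big)^{1/2}\Big(\sum_n\|k\dot g_n\|^2\Big)^{1/2}\lesssim\min\Big(1,\frac t\epsilon\Big)\frac{R\vartheta}\epsilon\asymp\vartheta\,\dot K_\eta .\tag{3.6}$$

Next, $Z=\int h\,d\mu_c^\eta=1+O(\epsilon^{1/2})$, and $\Delta_{\rm eff}=\eta+O(\epsilon)$. For $d\ge3$ the theorem now follows from (3.1), (3.5), (3.6) and Lemma 2.

For $d=2$, (3.6) makes $\dot B/\dot K_\eta$ arbitrarily small for $t\le t_0$, provided $t_0$ and $\epsilon$ are small. Appendix C shows that $\dot B/\dot K_\eta\to0$ uniformly in $t\ge t_0$, for each fixed $t_0>0$. Lemma 2 with $p=1/2$ completes the proof. ∎

## 4 Discussion and future directions

The boundary and horizon relations of [6] are two limits of the single entry (3.1), and this entry holds between them. The deviations seen in [6] at $\epsilon=\pi$ are effects of a finite regulator. At small regulator, the loss of conformal invariance enters $K(t)$ for $t\gg\epsilon$ only through the mean energy.

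**The running coefficient.** The crossover is controlled by the proper separation of the two insertions. In AdS$_3$ it is elementary. Writing $\sigma_0=\sinh^2(\mathsf d/2)$, one has $G\propto e^{-(\Delta-1)\mathsf d}/\sinh\mathsf d$, so
$$\Delta_{\rm eff}=\tanh\tfrac{\mathsf d}2\,\big(\Delta-1+\coth\mathsf d\big).$$
The limits $\epsilon\to0$ and $r\to\infty$ do not commute for the coefficient of $K$. The coefficient relating $\dot K$ to $P_\rho$ is nevertheless the same in either order.

**What the match tests.** The particle is a classical comparison with the same mean energy, and its mass need not equal $\Delta$. We do not claim that the bulk state is a localized wave packet. The growth law in Theorem 2 holds for any spectral density satisfying (3.4). So this match, taken alone, says little about the bulk geometry.

**Open questions.** In the crossover region we control $K$, and hence rates averaged over windows of length comparable to $\min(t,1)$. We do not control the instantaneous rate there. We have no convergence rate for $d=2$, and we do not claim that $\epsilon^{1/2}$ is optimal for $d\ge3$. At fixed $\epsilon$, equation (2.5) and Proposition 1 give the all-time bounds
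$$Z^{-1}(\inf h_r)\,K_\eta\le K\le Z^{-1}(\sup h_r)\,K_\eta .$$
It would be interesting to identify a bulk observable that reproduces the corrections to (3.1) in this regime.

## Appendix A. The bulk spectral density

Define
$$S(\omega)=\int dt\,e^{i\omega t}\,G\big(s^2\cosh^2\tfrac t2\big),$$
and let $S_0$ be the same transform with $G$ replaced by $\sigma^{-\eta}$. We set $h_r=S/S_0$. This gives the representation in Proposition 1 at $\epsilon=\pi$. Once (ii) is established, it extends to every $\epsilon$ by the shift $t\to t+i(\pi-\epsilon)$.

### A.1 Closed form

For $s>1$, transform the second series in (2.1) term by term, using
$$\int dt\,e^{i\omega t}\cosh^{-2a}\tfrac t2=\frac{4^a|\Gamma(a+i\omega)|^2}{\Gamma(2a)} .$$
The result is a positive constant times $s^{-2\Delta}|\Gamma(\Delta+i\omega)|^2H_s(\omega)$. It extends to all $s>0$ by real analyticity.

For bounded $z$ and $s\ge2$, the series for $H_s(sz)$ has a summable majorant independent of $s$. It therefore converges termwise to
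$$\mathcal H(z)={}_1F_2\big(\nu+\tfrac12;2\nu+1,\Delta+\tfrac12;-z^2\big)=\frac{\Gamma(\Delta+\frac12)}{\Gamma(\nu+1)\Gamma(\eta)}\int_0^1dw\,w^\nu(1-w)^{\eta-1}\,{}_0F_1\big(\nu+1;-\tfrac{wz^2}4\big)^2 .$$
The second equality follows by integrating the series
$${}_0F_1\big(\nu+1;-\tfrac{z^2}4\big)^2={}_1F_2\big(\nu+\tfrac12;\nu+1,2\nu+1;-z^2\big).$$
Hence $\mathcal H>0$, which proves (iii).

### A.2 Strict positivity

We write $S$ as a sum of Clausen squares, in the manner of Askey and Gasper [14]. Let
$$\mathcal G_\delta=\xi^\delta\,{}_2F_1\big(\tfrac\delta2,\tfrac{\delta+1}2;\delta+\tfrac12;\xi^2\big)$$
be the $d=1$ propagator. Then
$$\xi^\Delta{}_2F_1\big(\tfrac\Delta2,\tfrac{\Delta+1}2;\nu+1;\xi^2\big)=\sum_{m\ge0}\frac{(\Delta)_{2m}(\eta)_m}{4^m\,m!\,(\nu+1)_m(\Delta+m-\frac12)_m}\,\mathcal G_{\Delta+2m}.\tag{A.1}$$
Comparing powers of $\xi$ reduces (A.1) to the identity
$$\frac1{(a)_n}=\sum_{m=0}^n\binom nm\frac{(b-a)_m}{(a)_m(b+m-1)_m(b+2m)_{n-m}},\qquad a=\nu+1,\quad b=\Delta+\tfrac12 .$$
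This is the expansion of $w^n$ in the Jacobi polynomials ${}_2F_1(-m,m+b-1;a;w)$, evaluated at $w=1$ by the Chu–Vandermonde sum.

All terms in (A.1) are positive, so the series converges in $L^1(dt)$ and may be transformed termwise. For $d=1$, Clausen's identity [15, §16.12] gives $H_s=f_\delta^2$, with
$$f_\delta={}_2F_1\big(\tfrac{\delta+i\omega}2,\tfrac{\delta-i\omega}2;\delta+\tfrac12;-s^{-2}\big)\propto\int_0^{T/2}\big(\cosh\tfrac T2-\cosh u\big)^{\delta-1}\cos\omega u\,du .$$
Here $\sinh(T/2)=1/s$. The last expression is the Mehler integral of a conical function [15, §14.12], and the constant of proportionality is positive.

Thus $S$ is a sum of the real squares $f_{\Delta+2m}^2$ with positive coefficients. For fixed $\omega$ and $s$, the integral concentrates at $u=0$ as $\delta\to\infty$, so it is eventually positive. Hence $S(\omega)>0$.

### A.3 High frequencies

Let $\omega\ge r$. Note that $1/\omega\le T/2=\operatorname{artanh}(1/r)$. Shifting $t$ by $i\pi$ gives
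$$e^{\pi\omega}(S-S_0)=\int dt\,e^{i\omega t}\big(G(\sigma)-\sigma^{-\eta}\big),\qquad \sigma=-s^2\sinh^2\tfrac t2,$$
along $\operatorname{Im}t=-\pi$. We must compare this with $e^{\pi\omega}S_0\asymp s^{-2\eta}\omega^{2\eta-1}$.

The only singular points in $|\operatorname{Im}t|\le\pi$ are $t=0$, where $\sigma=0$, and $t=\pm T$, where $\sigma=-1$. Deform the contour to
$$t=\tau+i\big(y(\tau)-1/\omega\big),\qquad y(\tau)=\min\big(1,\operatorname{dist}(\tau,\{0,\pm T\})\big),$$
which passes below all three. On this contour $|e^{i\omega t}|=e^{1-\omega y(\tau)}$.

For $|\operatorname{Im}t|<\pi$, $\sigma$ is real only on the real and imaginary axes. So the contour visits a fixed finite set of sheets of $G$, independently of $s$ and $\omega$. The local exponents of $G$ at $\sigma=0$ and at $\sigma=-1$ are $0$ and $-\eta$. For $|\tau|\le T$, $\sigma$ stays bounded. For $|\tau|>T$, the sheet is reached across $(-\infty,-1)$, so $G=O(|\sigma|^{-\Delta})$ at infinity.

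*The region $|\tau|\le T/2$.* Here $(s/\omega)^2\lesssim|\sigma|\le1/2$, and $|G-\sigma^{-\eta}|\lesssim|\sigma|^{1/2-\eta}$. This bound allows for the logarithm at integer $\eta$. The contribution relative to $e^{\pi\omega}S_0$ is at most of order
$$s\,(\omega^{-1}+Te^{-\omega})\lesssim r/\omega,$$
since $sT\le2$.

*The region $|\tau|\ge T/2$.* Here $|\sigma|\ge s/4r$. Also $|1+\sigma|\gtrsim r/\omega$, which follows from
$$|1+\sigma|=s^2\big|\sinh\tfrac{t-T}2\,\sinh\tfrac{t+T}2\big|,\qquad s^2\sinh T=2r .$$
Therefore $|G|+|\sigma|^{-\eta}\lesssim(\omega/r)^\eta+(r/s)^\eta$. For $|\tau|>T+1$ this quantity decays exponentially in $|\tau|-T$, uniformly in $s$. The relative contribution is at most of order
$$\Big[\Big(\frac{s^2}{r\omega}\Big)^\eta+\Big(\frac{rs}{\omega^2}\Big)^\eta\Big](1+T)\lesssim\Big(\frac r\omega\Big)^\eta,$$
since $(s/r)^\eta(1+T)$ is bounded. This proves (ii).

### A.4 Two-sided bounds

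For $|\omega|\ge Ar$ with $A$ large, (i) follows from (ii). For $|\omega|\le Ar$ and large $r$, it follows from (iii) and Stirling's formula, because
$$h_r(\omega)=\text{const}\cdot s^{2\eta-2\Delta}\left|\frac{\Gamma(\Delta+i\omega)}{\Gamma(\eta+i\omega)}\right|^2H_s(\omega).$$
In the remaining bounded set of $(r,\omega)$, the function $h_r(\omega)$ is continuous and positive. It tends to $1$ as $r\to1$, by dominated convergence in the integral defining $S$. Compactness completes the proof of (i). ∎

## Appendix B. Response of the complexity to the spectral density

### B.1 An exact formula

Write $\bar f(\zeta)=\int f\,d\mu_\zeta^\eta$. For integers $j,l\ge0$,
$$\min(j,l)=\frac{j+l}2+\text{p.v.}\!\int_{-\pi}^\pi\frac{d\theta}{2\pi}\,\frac{e^{i(l-j)\theta}-1}{4\sin^2(\theta/2)} .$$
Expand $e_u$ in the basis $p_j$. The pair $(j,l)$ occurs $\min(j,l)$ times in $L_f$. With $\psi=e_u/\|e_u\|$, equation (2.8) then gives
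$$\frac{L_f(u)}{\|e_u\|^2}=\operatorname{Re}\langle\psi,fN\psi\rangle+I_f,\qquad I_f=\text{p.v.}\!\int_{-\pi}^\pi\frac{d\theta}{2\pi}\,\frac{\bar f(c_\theta)-\bar f(c')}{4\sin^2(\theta/2)} .\tag{B.1}$$

We use two estimates. First, the logarithmic derivative in $\zeta$ of the density of $\mu_\zeta^\eta$ is $2(\omega-\eta\zeta)/\langle\zeta\rangle^2$. So if $|f|\lesssim\langle\omega\rangle^{-p}$ with $0<p<1$, then (2.4) gives
$$|\bar f^{(j)}(\zeta)|\lesssim\langle\zeta\rangle^{-p-j},\qquad j=0,1,2 .\tag{B.2}$$

Second, suppose $c'\asymp1/\epsilon$ and $0<\Theta\le\pi$. Then
$$\int_{-\Theta}^\Theta\langle c_\theta\rangle^{-p}d\theta\lesssim\begin{cases}\Theta\,\epsilon^{1/2},&p=3/4,\\ \Theta\,\epsilon^{1/2}\log\epsilon^{-1},&p=1/2.\end{cases}\tag{B.3}$$
This is a Remez-type bound. Suppose $|c_\theta|\le\lambda$ on a subset of $[-\Theta,\Theta]$ of measure $m$. That subset contains three points whose mutual distances on the circle are $\gtrsim m$. Trigonometric Lagrange interpolation at these points, evaluated at $\theta=0$, gives $c'\lesssim\lambda(\Theta/m)^2$. Hence $m\lesssim\Theta(\epsilon\lambda)^{1/2}$. Summing over dyadic values of $\lambda$ proves (B.3).

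### B.2 Proof of Lemma 3

On the disc $|u-t|\le\epsilon/4$ we have $\|e_u\|\asymp1$ and $c'\asymp c$. Equation (2.7) gives
$$|N\psi|\lesssim R\big(|\omega|\tanh\tfrac{t+\epsilon}2+1\big)|\psi| .$$
Since $\bar f(c')\lesssim\epsilon^{3/4}$, this bounds the first term of (B.1) as required.

From (2.8), $|\alpha|\lesssim cR^2$ and $|\beta|\lesssim cR$, with $R\ge1$. Let $\theta_*$ be a sufficiently small constant times $1/R$. For $|\theta|\le\theta_*$ we then have
$$c_\theta\asymp c,\qquad |\partial_\theta c_\theta|\lesssim cR,\qquad |\partial^2_\theta c_\theta|\lesssim cR^2 .$$
By (B.2) and Taylor's theorem, this interval contributes $O(R\epsilon^{3/4})$ to $I_f$.

A dyadic shell $|\theta|\asymp\Theta\ge\theta_*$ contributes $O(\epsilon^{1/2}/\Theta)$, by (B.2) and (B.3). The sum over shells is $O(R\epsilon^{1/2})$. ∎

### B.3 Proof of Lemma 2

Let $u=t$ be real. By (2.7), the first term of (B.1) equals
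$$\kappa\,\sin^2\tfrac\epsilon2\int(c\omega+\eta)\,k\,d\mu_c^\eta .$$
The coefficient of $\kappa$ is independent of $t$ and is $O(\epsilon^p)$. Since $K_\eta=\eta\kappa$, it remains to bound $dI_k/d\kappa$.

Integrating by parts gives
$$I_k=\frac1{4\pi}\,\text{p.v.}\!\int_{-\pi}^{\pi}\bar k'(c_\theta)\,\partial_\theta c_\theta\,\cot\tfrac\theta2\,d\theta .$$
The two solutions of $c_\theta=\zeta$ satisfy $\cot\frac\theta2=(\beta\pm\sqrt W)/(\zeta-c)$, where
$$W=\kappa^2+2\kappa(1+c\zeta)-(\zeta-c)^2=(c_+-\zeta)(\zeta-c_-).$$
Here $c_\pm=c+\alpha\pm D$ and $D=\sqrt{\alpha^2+\beta^2}$. The upper sign in $\cot\frac\theta2$ belongs to the branch on which $c_\theta$ increases. Combining the two branches and differentiating, we find
$$I_k=\frac1{2\pi}\,\text{p.v.}\!\int_{c_-}^{c_+}\frac{\bar k'(\zeta)\sqrt W}{\zeta-c}\,d\zeta,\qquad \frac{dI_k}{d\kappa}=\frac1{2\pi}\,\text{p.v.}\!\int_{c_-}^{c_+}\frac{\bar k'(\zeta)\,\Phi(\zeta)}{\zeta-c}\,d\zeta,$$
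with
$$\Phi=\frac{\kappa+1+c\zeta}{\sqrt W},\qquad \Phi^2=1+\frac{\langle c\rangle^2\langle\zeta\rangle^2}W .$$

*Case $D\le c/4$.* Then $\zeta\asymp c$ throughout the interval, and $\kappa\le1/4$. The principal value of $\int d\zeta/[(\zeta-c)\sqrt W]$ vanishes. We may therefore subtract from $\bar k'(\zeta)(\kappa+1+c\zeta)$ its value at $\zeta=c$. By (B.2), the derivative of this function is $O(\epsilon^p)$. Since $\int d\zeta/\sqrt W=\pi$, the integral is $O(\epsilon^p)$.

*Case $D>c/4$.* We have $\beta^2\ge2c\alpha$, and
$$c-c_-=D-\alpha=\frac{\beta^2}{D+\alpha}.$$
Considering $\alpha\le D/2$ and $\alpha>D/2$ separately gives $c-c_-\ge c/8$. Also $c_+-c\ge c/4$.

On $|\zeta-c|\le c/16$ it follows that $W\gtrsim c^2$, $|\Phi|\lesssim c$ and $|\Phi'|\lesssim1$. By (B.2), this part of the principal value is $O(\epsilon^p)$.

On each branch $|d\theta|=|d\zeta|/\sqrt W$. So the remaining part is at most of order
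$$\frac1c\int_{c_-}^{c_+}|\bar k'|\Big(1+\frac{c\langle\zeta\rangle}{\sqrt W}\Big)d\zeta\lesssim\epsilon+\int_{-\pi}^\pi\langle c_\theta\rangle^{-p}d\theta .$$
Now apply (B.3). ∎

## Appendix C. The instantaneous rate in AdS$_3$

Let $\eta=1/2$, and take any sequence with $\epsilon\to0$, $r\le r_1$ and $t\ge t_0>0$. Constants may now depend on $t_0$. Then $\dot K_\eta\asymp\Lambda\asymp R/\epsilon$, so we must show that $\dot B/\Lambda\to0$.

For sequences of functions, define
$$(v,w)_*=\frac1{\epsilon\Lambda}\sum_{n\ge1}\langle v_n,w_n\rangle,$$
and let $\|\cdot\|_*$ be the associated norm. Put
$$v_n=kg_n,\qquad v_n'=kQ_n(xe_t),\qquad y_n=(\Pi_nh\Pi_n)^{-1}\Pi_nv_n .$$
Differentiating $B$ gives
$$\dot B/\Lambda=2\operatorname{Im}(y,v')_* .$$
By Lemma 3, $\|y\|_*\lesssim\|v\|_*\lesssim1$.

Fix $x_0>0$. Apply Lemma 3 to $f=k^2\mathbf 1_{|x|\le x_0}$, and use (2.4) and Cauchy's estimate. This gives
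$$\|\mathbf 1_{|x|\le x_0}v\|_*^2+\|\mathbf 1_{|x|\le x_0}v'\|_*^2\lesssim x_0+o(1),\qquad\text{while}\qquad k^2\lesssim\epsilon/x_0\ \ \text{for }|x|>x_0 .\tag{C.1}$$
We also use repeatedly that $\|g_{\lceil\lambda\Lambda\rceil}\|^2\lesssim\min(1,\lambda^{-2})$, which permits dominated convergence in $\lambda$.

### C.1 Replacing the time derivative by a real multiplier

Choose a real $\chi\in C_c^\infty$ with $|\chi(x)|\le|x|$ and $\chi(x)=x$ on $[-X,X]$. We claim that
$$\limsup\frac1\Lambda\sum_n\|Q_n(xe_t)-\chi(x)g_n\|^2\lesssim\frac1X .$$

By (2.7), $xe_t=(1+o(1))(N/\Lambda)e_t+o(1)e_t$ with scalar coefficients. Since $\sum_n\|Q_nf\|^2=\langle f,Nf\rangle$, replacing $xe_t$ by $(N/\Lambda)e_t$ costs $o(1)$. Replacing $N/\Lambda$ by $\chi(N/\Lambda)$ costs $O(1/X)$, by the fourth moment of $N/\Lambda$.

It remains to compare $\chi(N/\Lambda)g_n$ with $\chi(x)g_n$ at $n=\lceil\lambda\Lambda\rceil$. The limiting law of $N/\Lambda$ has no atoms. So $g_n$ is approximated arbitrarily well by $\varphi(N/\Lambda)e_t$, with $\varphi$ a smooth step at $\lambda$. Lemma 1, applied to $\varphi$ and to $\chi\varphi$, shows that the difference tends to zero. Dominated convergence proves the claim.

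Together with (C.1), this gives
$$\limsup\|v'-\chi(x)v\|_*^2\lesssim x_0+\frac1{x_0X}.$$
Take $x_0=X^{-1/2}$ with $X$ large. It therefore suffices to prove $\operatorname{Im}(y,\chi(x)v)_*\to0$ for each fixed $\chi$.

### C.2 The multiplier almost preserves polynomial degree

Fix $\delta>0$ and put $J=\lceil\delta\Lambda\rceil$. For $m\le0$, set $\Pi_m=0$ and $B_m=0$. We claim that for each fixed $\lambda>\delta$ and $n=\lceil\lambda\Lambda\rceil$,
$$\|Q_n\,\chi(x)\,\Pi_{n-J}\|\to0 .\tag{C.2}$$
For $\lambda\le\delta$ this operator vanishes.

Choose a smooth $\varphi$ equal to $1$ on $[0,\lambda-\delta]$ and to $0$ on $[\lambda,\infty)$. It suffices to show that $\|[\varphi(N/\Lambda),\chi(x)]\|\to0$. By the Stone–Weierstrass theorem, we may replace $\chi$ by $(x\pm i)^{-1}$. The resolvent identity then reduces the claim to
$$\langle f',[x,\varphi(N/\Lambda)]f\rangle\to0,$$
uniformly over $f,f'$ with $\|f\|,\|xf\|,\|f'\|,\|xf'\|\le1$.

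In the basis $p_j$, the Lanczos recursion reads
$$2\sin\tfrac\epsilon2\,(\omega f)_j=(j+1)f_{j+1}+(2j+1)\cos\tfrac\epsilon2\,f_j+jf_{j-1}.$$
On $j\ge(\lambda-\delta)\Lambda$, the sequence $f_{j+1}+2f_j+f_{j-1}$ therefore has $\ell^2$ norm $O(\Lambda^{-1}+\epsilon^2)$.

On a half-line, forward differences satisfy $\|\nabla F\|\le2\|F\|/m+m\|\nabla^2F\|$ for every integer $m\ge1$. Applying this to $F_j=(-1)^jf_j$ shows that $f_j+f_{j-1}$ has $\ell^2$ norm $o(1)$ on the same range. The same holds for $f'$.

With $\varphi_j=\varphi(j/\Lambda)$, the commutator is
$$\langle f',[x,\varphi(N/\Lambda)]f\rangle=\sum_j\epsilon b_j(\varphi_j-\varphi_{j-1})\Big[\overline{f'_{j-1}}\,(f_j+f_{j-1})-\overline{(f'_j+f'_{j-1})}\,f_{j-1}\Big].$$
The coefficients $\epsilon b_j(\varphi_j-\varphi_{j-1})$ are bounded and supported in that range. This proves (C.2).

### C.3 Completion of the proof

The quantity $\langle\chi y_n,hy_n\rangle$ is real, and $\Pi_n(v_n-hy_n)=0$. Hence
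$$\operatorname{Im}\langle y_n,\chi v_n\rangle=\operatorname{Im}\langle Q_n\chi y_n,\,v_n-hy_n\rangle .$$
Since $\|v-hy\|_*\lesssim1$, it suffices to show that $\|(Q_n\chi y_n)_n\|_*\to0$. We split
$$\|Q_n\chi y_n\|\le\|Q_n\chi\Pi_{n-J}\|\,\|y_n\|+\|\chi\|_\infty\|Q_{n-J}y_n\| .$$

For the first term, (C.1) gives
$$\|y_n\|^2\lesssim\|\mathbf 1_{|x|\le x_0}v_n\|^2+\frac\epsilon{x_0}\|g_n\|^2 .$$
By (C.1), (C.2) and dominated convergence, its squared $*$-norm is $O(x_0)+o(1)$. As $x_0$ is arbitrary, it tends to zero.

For the second term, the functional defining $B_n(v_n)$ equals $B_n(v_n)-\langle y-y_n,h(y-y_n)\rangle$ on $V_n$. Maximizing it over $V_{n-J}$ gives
$$\|Q_{n-J}y_n\|^2\lesssim B_n(v_n)-B_{n-J}(v_n).$$
Sum over $n$ and shift the index in the last term:
$$\|(Q_{n-J}y_n)_n\|_*^2\lesssim\frac1{\epsilon\Lambda}\sum_{n\ge1}\big[B_n(v_n)-B_n(v_{n+J})\big]\lesssim\|v\|_*\,\|(v_n-v_{n+J})_n\|_* .$$
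Each Krylov component occurs in at most $J$ of the differences $g_n-g_{n+J}$, so $\sum_n\|g_n-g_{n+J}\|^2\le J$. With (C.1), this gives
$$\|(v_n-v_{n+J})_n\|_*^2\lesssim x_0+\frac\delta{x_0}+o(1).$$
Choose $x_0=\sqrt\delta$ and let $\delta\to0$. We conclude that $\dot B/\Lambda\to0$. ∎
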